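\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
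\numberwithin{equation}{section}

\begin{document}

\title{Borel cohomology, Weyl modules, and double loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G10, 20G05, 14M15, 55P35}
\keywords{Rational cohomology, Borel subgroups, Weyl modules, homological stability, regular centralizer, fusion rules}

\begin{abstract}
Let $B$ be a Borel subgroup of a simple algebraic group $G$, in characteristic $p$ larger than the Coxeter number. We determine the top non-vanishing degree for the cohomology of every character of $B$, confirming an expectation of Andersen and Rian, and we compute all the cohomology groups in a linear range of degrees below the top. The answer is independent of the character: it is the mod $p$ homology of the double loop space of the compact form of $G$, read backwards. We prove the same formula, in every type, for $\Ext$ groups between Weyl modules with linked regular highest weights. For tensor products of Weyl modules, the formula gets multiplied by a fusion coefficient.
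\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The cohomology of a Borel subgroup $B$ with coefficients in a character $\gamma$ is among the most basic invariants in the representation theory of a reductive group $G$. Over the complex numbers it is known by the work of Bott and Kostant, and its total dimension is at most one. In characteristic $p$ the groups $H^j(B,\gamma)$ are much larger, and they govern both the rational cohomology of $G$ and the cohomology of line bundles on $G/B$. They are classical in rank one, and they have been computed in arbitrary rank for $j\leq 3$ when $p$ is not too small \cite{AnRi,BNP}. The problem of describing them in higher degrees is open, even for large $p$. In this paper we approach the problem from the top degree downwards, where it turns out to have a uniform answer. Assuming that $p$ exceeds the Coxeter number,
\begin{itemize}
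\item we locate the top non-zero group $H^j(B,\gamma)$ for every $\gamma$, and compute all the groups in a linear range below it;
\item we show that in the limit these groups form the homology algebra of a double loop space;
\item we obtain the corresponding formula for extensions between Weyl modules, and for their tensor products;
\item we give an application to the cohomology of Schur functors of the cotangent bundle on projective space.
\end{itemize}
The groups below our range of degrees are not determined here, and we do not treat small primes.

\medskip

\noindent{\bf Borel cohomology in high degrees.} Throughout, $G$ is a simple, simply connected group of rank~$r$ over an algebraically closed field $\kk$ of characteristic $p>h$, where $h$ is the Coxeter number. We write $\Phi$ for the root system, $N$ for the number of positive roots, $\alpha_1,\dots,\alpha_r$ for the simple roots, and $m_1,\dots,m_r$ for the exponents of the Weyl group $W$. The roots of $B$ are the negative ones, and $w\cdot\gamma=w(\gamma+\rho)-\rho$ is the dot action. The \emph{height} and the \emph{depth} of a weight $\eta=\sum b_k\alpha_k$, where $b_k\in\bb{Q}$, are
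\[\hgt(\eta)=b_1+\dots+b_r\qquad\text{and}\qquad\dep(\eta)=\min(b_1,\dots,b_r).\]
We set $\kappa=2-2/p$, and we define integers $c_i$ (with $c_i=0$ for $i<0$) by
\begin{equation}\label{eq:series}
\sum_{i\geq 0}c_i\, t^i=\prod_{k=1}^r\ \prod_{f\geq 0}\frac{1+t^{2m_kp^f-1}}{1-t^{2m_kp^{f+1}-2}}.
\end{equation}

\begin{theorem}\label{thm:borel}
A character $\gamma$ of $B$ has non-zero cohomology if and only if $\gamma=w\cdot 0-p\nu$, where $w\in W$ and $\nu$ is a non-negative integer combination of simple roots. In that case, the following hold for $D=\ell(w)+2\hgt(\nu)$.
\begin{enumerate}
\item $H^D(B,\gamma)=\kk$, and $H^j(B,\gamma)=0$ for $j>D$.
\item $\dim H^{D-i}(B,\gamma)=c_i$ for all $i\leq\kappa\cdot(\dep(\nu)+1)-2$.
\end{enumerate}
\end{theorem}

Andersen and Rian proved the vanishing for $j>D$, and expected their bound to be sharp \cite{AnRi}. Part (1) confirms this. It could also be extracted from the induction theorem of \cite{AcRi} combined with \cite{Par03,RH}, and the main content of the theorem is part (2).

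\begin{example}\label{ex:rank-one}
For $G=\SL_2$ and $\gamma=-pn\alpha_1$, the description \eqref{eq:Ga} of the cohomology of the additive group shows that $\dim H^{2n-i}(B,\gamma)$ is the coefficient of $t^iu^n$ in
\[\frac{1}{1-u}\cdot\prod_{f\geq 0}\frac{1+t^{2p^f-1}u^{p^f}}{1-t^{2p^{f+1}-2}u^{p^{f+1}}}.\]
If $n+1=pl$, then the term $(t^{2p-2}u^p)^l$ contributes to $c_i$ for $i=\kappa(n+1)$, but not to this coefficient. The equality in (2) therefore fails for that $i$, so the constant $\kappa$ cannot be increased in general.
\end{example}

\medskip

\noindent{\bf The limiting algebra.} Let $\sigma=\alpha_1+\dots+\alpha_r$. The isomorphisms behind Theorem~\ref{thm:borel} are given by multiplication with a class $\xi\in H^{2r}(B,-p\sigma)$, constructed in Section~\ref{subsec:B1}. For a $B$-module $M$ we define
\begin{equation}\label{eq:def-Hhat}
\Hh^j(M)=\varinjlim_n\ H^{j+2rn}\left(B,M\oo(-np\sigma)\right),
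\end{equation}
where the transition maps are multiplication by $\xi$. Cup product makes $\Hh^{\bullet}(\kk)$ into an algebra.

\begin{theorem}\label{thm:loop}
Let $K$ be the compact simply connected Lie group with root system $\Phi$. There is an isomorphism of graded algebras
\[\Hh^{-\bullet}(\kk)\simeq H_{\bullet}(\Omega^2K;\kk),\]
and their Poincar\'e series is \eqref{eq:series}.
\end{theorem}

\begin{remark}\label{rem:credit}
Theorems~\ref{thm:borel} and~\ref{thm:loop} have the same shape as Segal's stability theorem for spaces of rational functions \cite{Segal}, and as its extension to flag manifolds \cite{BHMM}. Our proof is algebraic, and topology enters only to recognize the answer. Inverting $\xi$ has the effect of restricting to the regular nilpotent orbit, so the limit is computed by the centralizer of a regular nilpotent element. The connection between this centralizer and the topology of $K$ and $\Omega K$ goes back to Kostant and Ginzburg \cite{Kostant,Ginzburg}. The description of the principal block by means of the Springer resolution, which is the natural context for the argument although we do not use it, is due to \cite{ABG} for quantum groups and to \cite{AcRi} for $G$.
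\end{remark}

\medskip

\noindent{\bf Extensions between Weyl modules.} Write $\Delta(\lambda)$ for the Weyl module of highest weight $\lambda$, and let
\begin{equation}\label{eq:def-d}
d(\lambda)=\sum_{\beta\in\Phi^+}\left\lfloor\frac{\langle\lambda+\rho,\beta^{\vee}\rangle}{p}\right\rfloor.
\end{equation}
The weight $\lambda$ is \emph{regular} if none of the fractions in \eqref{eq:def-d} is an integer, and \emph{singular} otherwise. Two weights are \emph{linked} if they lie in the same dot orbit of the affine Weyl group $W_p=W\ltimes p\bb{Z}\Phi$. For regular weights, Parker and Ryom-Hansen showed that $\Ext^j_G(\Delta(\lambda),\Delta(\mu))$ vanishes above the degree $d(\mu)-d(\lambda)$, and is one-dimensional in that degree when $\lambda$ is strongly linked to $\mu$ \cite{Par03,RH}. All degrees are known for $\SL_2$ \cite{Par07}, and Raicu and VandeBogert give closed formulas in type $A$ for pairs of hooks and for pairs of partitions with two rows or two columns \cite[Theorem~1.5]{RV}. The next result holds in every type, with no restriction on the shape of the weights.

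\begin{theorem}\label{thm:ext}
If $\lambda,\mu$ are linked regular dominant weights, then
\[\dim\Ext_G^{\,d(\mu)-d(\lambda)-i}\left(\Delta(\lambda),\Delta(\mu)\right)=c_i\qquad\text{for all }i\leq\frac{\kappa}{p}\cdot\dep(\mu-\lambda)-2N-1.\]
\end{theorem}

When $\mu-\lambda$ tends to infinity along a ray in the interior of the cone spanned by the simple roots, the theorem covers a positive proportion of all the degrees from $0$ to $d(\mu)-d(\lambda)$.

\begin{example}\label{ex:SL3}
Let $G=\SL_3$ and $p=5$, so that the exponents are $1,2$ and $\kappa=8/5$. The series \eqref{eq:series} is
\[\frac{(1+t)(1+t^3)(1+t^9)(1+t^{19})\cdots}{(1-t^8)(1-t^{18})\cdots}=1+t+t^3+t^4+t^8+2t^9+t^{10}+t^{11}+2t^{12}+t^{13}+\cdots\]
For $\lambda=0$ and $\mu=65\rho$ we have $d(\mu)=52$, and Theorem~\ref{thm:ext} applies for $i\leq 13$. It gives
\[
\begin{array}{c|cccccccccccccc}
j&52&51&50&49&48&47&46&45&44&43&42&41&40&39\\ \hline
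\dim H^j(G,\Delta(\mu))&1&1&0&1&1&0&0&0&1&2&1&1&2&1
\end{array}
\]
\end{example}

\medskip

\noindent{\bf Tensor products and fusion rules.} For a regular weight $\lambda$, let $\ol{\lambda}$ be the weight linked to $\lambda$ in the lowest dominant alcove. Given regular dominant weights $\lambda,\mu_1,\dots,\mu_s$, we write $F^{\lambda}_{\mu_1,\dots,\mu_s}$ for the multiplicity of $\Delta(\ol{\lambda})$ as a direct summand of $\Delta(\ol{\mu}_1)\oo\cdots\oo\Delta(\ol{\mu}_s)$. These are the fusion coefficients computed in \cite{GM,AP}. We set $F^{\lambda}_{\mu_1,\dots,\mu_s}=0$ if one of the weights is singular. Theorem~\ref{thm:ext} is contained in the case $s=1$ of the following.

\begin{theorem}\label{thm:fusion}
Let $\lambda,\mu_1,\dots,\mu_s$ be any dominant weights, with $s\geq 1$, and put
\[\eta=\mu_1+\dots+\mu_s-\lambda,\qquad D=d(\mu_1)+\dots+d(\mu_s)-d(\lambda).\]
For all $i\leq\frac{\kappa}{p}\cdot\dep(\eta)-(s+1)N-1$ we have
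\[\dim\Ext_G^{D-i}\left(\Delta(\lambda),\Delta(\mu_1)\oo\cdots\oo\Delta(\mu_s)\right)=F^{\lambda}_{\mu_1,\dots,\mu_s}\cdot c_i.\]
\end{theorem}

The fusion coefficients appear because \eqref{eq:def-Hhat} kills negligible tilting modules. The principle that tensor products obey the fusion rules modulo the ideal generated by these modules was developed by Gruber \cite{Gruber}.

\medskip

\noindent{\bf Sheaf cohomology on projective space.} Let $\bb{S}_{\pi}$ be the Schur functor of a partition $\pi$, and let $\Omega^1$ be the cotangent bundle of $\bb{P}^m_{\kk}$. By \cite[Theorem~1.1]{RV}, the cohomology of $\bb{S}_{\pi}\Omega^1$ for $m\geq|\pi|$ is dual to an $\Ext$ group, with the degrees reversed. Theorem~\ref{thm:ext} therefore computes its lowest non-zero groups.

\begin{corollary}\label{cor:sheaf}
Let $\pi$ be a partition with $n$ columns, where $2\leq n<p$. Suppose that the conjugate partition $\lambda=\pi'$ and the partition $\mu=(|\pi|)$ are regular and linked as weights of $G=\SL_n$, and let $j_0=|\pi|-d(\mu)+d(\lambda)$. If $m\geq|\pi|$, then
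\[\dim H^{j_0+i}\left(\bb{P}^m,\bb{S}_{\pi}\Omega^1\right)=c_i\qquad\text{for all }i\leq\frac{\kappa}{p}\cdot\lambda_n-n(n-1)-1.\]
\end{corollary}

\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} collects what we need about alcoves, Frobenius kernels and the regular centralizer. In Section~\ref{sec:stability} we find the range in which $\xi$ acts bijectively and compute the limit, proving Theorems~\ref{thm:borel} and~\ref{thm:loop}. In Section~\ref{sec:weyl} we pass to Weyl modules, and prove Theorems~\ref{thm:ext} and~\ref{thm:fusion} and Corollary~\ref{cor:sheaf}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and alcoves}\label{subsec:alcoves}

Our conventions are those of \cite{Jantzen}. We write $B=T\ltimes U$, we let $\mf{b},\mf{t},\mf{u}$ be the corresponding Lie algebras, and we let $X$ be the weight lattice. A weight and the associated one-dimensional $B$-module are denoted by the same symbol. We write $\eta\leq\eta'$ if $\eta'-\eta$ is a combination of simple roots with non-negative coefficients. The set of weights in the lowest dominant alcove is denoted by $C$. For dominant $\lambda$, we write $\nabla(\lambda)=\operatorname{ind}_B^G\lambda$ for the dual Weyl module and $\mathsf{T}(\lambda)$ for the indecomposable tilting module. If $\lambda\in C$, then $\Delta(\lambda)=\nabla(\lambda)=\mathsf{T}(\lambda)$ is simple.

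The function \eqref{eq:def-d} is defined on all of $X$, and it is constant on each alcove. Since we have $\sum_{\beta\in\Phi^+}\langle\eta,\beta^{\vee}\rangle=2\hgt(\eta)$, and $0<|\langle w\rho,\beta^{\vee}\rangle|<p$ for every root $\beta$, we get
\begin{equation}\label{eq:d-bounds}
\tfrac{2}{p}\hgt(\lambda+\rho)-N<d(\lambda)\leq\tfrac{2}{p}\hgt(\lambda+\rho)
\end{equation}
and
\begin{equation}\label{eq:d-orbit}
d(w\cdot 0-p\nu)=-\ell(w)-2\hgt(\nu).
\end{equation}

We will use two standard facts from the theory of translation functors.
\begin{itemize}
\item[(T1)] Let $\mu\notin C$ be regular and dominant. There exist a dominant weight $\mu'$ linked to $\mu$ with $d(\mu')=d(\mu)-1$, a singular dominant weight $\omega$, a finite dimensional $G$-module $V$, and an exact sequence
\[0\lra\nabla(\mu')\lra E\lra\nabla(\mu)\lra 0\]
in which $E$ is a direct summand of $V\oo\nabla(\omega)$. Moreover, $\mathsf{T}(\mu)$ is a direct summand of $V\oo\mathsf{T}(\omega)$. Here $\omega$ lies on a lower wall of the alcove of $\mu$, and $\mu'$ is the reflection of $\mu$ in that wall \cite[II.7.19, II.E.11]{Jantzen}.
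\item[(T2)] Let $\zeta\in C$ and $y\in W_p$. Counting with multiplicities, the $B$-module $\nabla(\zeta)^*\oo(y\cdot\zeta)$ has exactly one weight in $W_p\cdot 0$, namely $y\cdot 0$ \cite[Lemma~II.7.7]{Jantzen}.
\end{itemize}

\subsection{Cohomology of $B$ and of its Frobenius kernel}\label{subsec:B1}

Since $p>h\geq 2$, the prime $p$ is odd, and by \cite[I.4.27]{Jantzen}
\begin{equation}\label{eq:Ga}
H^{\bullet}(\bb{G}_a,\kk)={\textstyle\bigwedge}(y_0,y_1,\dots)\oo\kk[z_1,z_2,\dots],\qquad\deg y_f=1,\quad\deg z_f=2.
\end{equation}
If the coordinate function on $\bb{G}_a$ is given weight one, then $y_f$ and $z_f$ have weight $p^f$. Restriction to the first Frobenius kernel is surjective, and it identifies the cohomology of the kernel with $\bigwedge(y_0)\oo\kk[z_1]$.

\begin{lemma}\label{lem:U-weights}
If $H^a(B,-\eta)\neq 0$, then there exist integers $b_{\beta}\geq 0$, for $\beta\in\Phi^+$, such that
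\[\eta=\sum_{\beta}b_{\beta}\,\beta\qquad\text{and}\qquad a\leq\sum_{\beta}\lceil 2b_{\beta}/p\rceil.\]
\end{lemma}

\begin{proof}
The group $H^a(B,-\eta)$ is the $\eta$-weight space of $H^a(U,\kk)$. There is a $T$-stable central series of $U$ whose factors are the root subgroups $U_{-\beta}$. The associated spectral sequences show that $H^{\bullet}(U,\kk)$ is a subquotient of $\bigotimes_{\beta}H^{\bullet}(U_{-\beta},\kk)$ as a graded $T$-module. It is thus enough to see that a monomial of weight $b$ in \eqref{eq:Ga} has degree at most $\lceil 2b/p\rceil$. If the monomial does not involve $y_0$, then its degree is at most $2b/p$. Otherwise $p$ divides $b-1$, and the degree is at most $1+2(b-1)/p=\lceil 2b/p\rceil$.
\end{proof}

Let $A=\Sym(\mf{u}^*)=\kk[x_{\beta}:\beta\in\Phi^+]$, where the coordinate $x_{\beta}$ with respect to a Chevalley basis has weight $\beta$ and degree one. We denote first Frobenius kernels by a subscript $1$, and Frobenius twists by a superscript. Hochschild's construction gives an algebra map $A^{(1)}\to H^{2\bullet}(U_1,\kk)$, which is natural with respect to group homomorphisms. The following is due to Andersen--Jantzen and Friedlander--Parshall \cite{AJ,FP1}.

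\begin{proposition}\label{prop:B1}
We have $H^{\bullet}(B_1,\gamma)=0$ unless $\gamma=w\cdot 0-p\nu$ for some $w\in W$ and $\nu\in X$. In that case $w$ and $\nu$ are unique, $H^{\bullet}(B_1,\gamma)$ is a free $A^{(1)}$-module on one generator of degree $\ell(w)$, and
\[H^{\ell(w)+2m}(B_1,\gamma)^{(-1)}=A_m\oo(-\nu)\quad\text{as $B$-modules.}\]
\end{proposition}

Indeed, there is a spectral sequence of $A^{(1)}$-modules from $A^{(1)}\oo H^{\bullet}(\mf{u},\kk)$ to $H^{\bullet}(U_1,\kk)$. For $p>h$ the Lie algebra cohomology is given by Kostant's formula, and its weights $-w\cdot 0$ are distinct modulo $pX$. After twisting by $\gamma$ and taking $T_1$-invariants, at most one row is left.

For a $B$-module $M$, or a bounded complex of such modules, we have the Lyndon--Hochschild--Serre spectral sequence
\begin{equation}\label{eq:LHS}
E_2^{a,q}=H^a\left(B,H^q(B_1,M)^{(-1)}\right)\Longrightarrow H^{a+q}(B,M).
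\end{equation}
Together with Lemma~\ref{lem:U-weights} and Proposition~\ref{prop:B1}, it shows that
\begin{equation}\label{eq:necessary}
H^{\bullet}(B,\gamma)\neq 0\quad\Longrightarrow\quad\gamma=w\cdot 0-p\nu\ \text{ with }w\in W,\ \nu\in\bb{Z}\Phi,\ \nu\geq 0.
\end{equation}
For an arbitrary $\gamma=w\cdot 0-p\nu$ in $W_p\cdot 0$, we write $D(\gamma)=\ell(w)+2\hgt(\nu)$.

For each simple root $\alpha_k$, inflating $z_1$ along the quotient map $U\to U_{-\alpha_k}$ gives a class $\xi_k$ in $H^2(B,-p\alpha_k)$. By naturality its restriction to $B_1$ is a non-zero multiple of $x_{\alpha_k}$, and we rescale it so that the restriction is exactly $x_{\alpha_k}$. The class in \eqref{eq:def-Hhat} is
\[\xi=\xi_1\cdots\xi_r\in H^{2r}(B,-p\sigma),\quad\text{which restricts to}\quad x=x_{\alpha_1}\cdots x_{\alpha_r}\in A_r.\]
The polynomial $x$ is $U$-invariant of weight $\sigma$. Since direct limits are exact, $\Hh^{\bullet}$ takes short exact sequences to long exact sequences.

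\subsection{The regular centralizer}\label{subsec:centralizer}

Let $e\in\mf{u}$ be the regular nilpotent element with $x_{\beta}(e)=1$ for simple $\beta$, and $x_{\beta}(e)=0$ otherwise. Let $Z\subset U$ and $\mf{z}\subset\mf{u}$ be its centralizers. They are defined over $\bb{F}_p$, and $e\in\mf{z}$. The cocharacter $\tau=2\rho^{\vee}$ acts on $e$ with weight $-2$, so it normalizes $Z$. We write $H^a(Z,\kk)_n$ for the subspace of $H^a(Z,\kk)$ on which $\tau$ acts with weight $n$, and we set $A'=A[x^{-1}]$.

\begin{lemma}\label{lem:centralizer}
\begin{enumerate}
\item There is a $\tau$-equivariant isomorphism $Z\simeq\bb{G}_a^r$, where the coordinate functions have weights $2m_1,\dots,2m_r$. In particular,
\begin{equation}\label{eq:ci}
\sum_{a\geq 0}\dim H^a(Z,\kk)_{a+i}=c_i\qquad\text{for all }i\in\bb{Z}.
\end{equation}
\item For $\nu\in\bb{Z}\Phi$ and $m\in\bb{Z}$, restriction to $Z$ followed by evaluation at $e$ is an isomorphism
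\[\ev:H^a\left(B,A'_m\oo(-\nu)\right)\lra H^a(Z,\kk)_{2\hgt(\nu)-2m}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mf{u}_n$ be the sum of the root spaces for the roots of height $-n$. Since $p$ is good, the map $\ad e:\mf{u}_n\to\mf{u}_{n+1}$ is onto for all $n\geq 1$ \cite[\S2]{Springer}. It follows that $\mf{z}$ is the reduction modulo $p$ of a lattice in the corresponding centralizer in characteristic zero. By \cite{Kostant}, $\mf{z}$ is then abelian, with a basis of vectors in $\mf{u}_{m_1},\dots,\mf{u}_{m_r}$.

The nilpotency class of $U$ is less than $p$, so there is a $B$-equivariant isomorphism of groups $\exp:\mf{u}\to U$, where the group law on $\mf{u}$ is the Campbell--Hausdorff formula \cite[\S5]{Seitz}. The element $\exp(v)$ acts on $\mf{u}$ by $\exp(\ad v)$, so it fixes $e$ exactly when $[v,e]=0$. Therefore $Z=\exp(\mf{z})$ is isomorphic to the vector group $\mf{z}$. By \eqref{eq:Ga}, the algebra $H^{\bullet}(Z,\kk)$ is free graded-commutative, on generators of degree $1$ and weight $2m_kp^f$, and of degree $2$ and weight $2m_kp^{f+1}$, for $f\geq 0$. Grading it by weight minus degree gives the series \eqref{eq:series}, which proves (1).

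The $U$-orbit of $e$ is closed, has dimension $N-r$, and lies in $e+\bigoplus_{n\geq 2}\mf{u}_n$, so it equals this affine space. Hence the $B$-orbit of $e$ is $\operatorname{Spec}A'$, and the stabilizer is $Z'=Z(G)\times Z$. The Cartan matrix is invertible modulo $p$, so $[\mf{t},e]=\mf{u}_1$ and $[\mf{b},e]=\mf{u}$. The orbit map is thus separable, and $\operatorname{Spec}A'=B/Z'$. Since this quotient is affine, induction from $Z'$ to $B$ is exact \cite[I.5.13]{Jantzen}, and evaluation gives
\[H^a\left(B,A'\oo(-\nu)\right)=H^a(Z',-\nu)=H^a(Z,\kk).\]
For the last equality, note that $Z(G)$ is diagonalizable and that $\nu$ is trivial on it. Evaluation at $e$ is a $\tau$-equivariant map from $A'_m\oo(-\nu)$ to the character of weight $2m-2\hgt(\nu)$. So the summand indexed by $m$ on the left maps into the weight space stated in (2). These weights are distinct for distinct $m$, which proves (2).
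\end{proof}

\subsection{Negligible modules}\label{subsec:negligible}

We have $e^{[p]}=0$, and we call a finite dimensional $G$-module \emph{negligible} if it is free over $\kk[e]/(e^p)$. This class is closed under duals, direct summands, extensions, and tensor products with arbitrary finite dimensional $G$-modules.

We recall two results on support varieties. By \cite{FP2}, the support variety of a finite dimensional module $M$ over a restricted Lie algebra, which is the zero set of the annihilator of $\Ext^{\bullet}(M,M)$ under Hochschild's map, consists of $0$ and those $v$ with $v^{[p]}=0$ for which $M$ is not free over $\kk[v]/(v^p)$. By \cite[\S6.2]{NPV}, the support variety of $\nabla(\mu)$ in $\operatorname{Lie}(G)$ has dimension equal to the number of roots $\beta$ with $p\nmid\langle\mu+\rho,\beta^{\vee}\rangle$.

\begin{lemma}\label{lem:negligible}
\begin{enumerate}
\item If $\mu$ is dominant and singular, then $\nabla(\mu)$ is negligible. If $\mu$ is dominant and $\mu\notin C$, then $\mathsf{T}(\mu)$ is negligible.
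\item If $M$ is negligible, then some power of $x$ annihilates $H^{\bullet}(B_1,M\oo\lambda)$ for all $\lambda\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For singular $\mu$, the support variety of $\nabla(\mu)$ is $G$-stable of dimension less than $2N$, so it does not contain $e$. Thus $\nabla(\mu)$ is negligible, and so is $\mathsf{T}(\mu)$, which is filtered by dual Weyl modules with singular highest weights. For regular $\mu\notin C$ we apply (T1).

For (2), every point of $\mf{u}$ where $x\neq 0$ is $B$-conjugate to $e$. Hence $x$ vanishes on the support variety of $M$ in $\mf{u}$, and a power of $x$ kills $\Ext^{\bullet}_{U_1}(M,M)$. The same power kills $H^{\bullet}(U_1,M)$, and therefore also $H^{\bullet}(B_1,M\oo\lambda)=(H^{\bullet}(U_1,M)\oo\lambda)^{T_1}$.
\end{proof}

\section{Stability for Borel cohomology}\label{sec:stability}

This section contains the proofs of Theorems~\ref{thm:borel} and~\ref{thm:loop}. For $\gamma=w\cdot 0-p\nu$, the terms of \eqref{eq:LHS} are the groups $H^a(B,A_m\oo(-\nu))$. Such a term contributes to the degree $D(\gamma)-i$, where
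\begin{equation}\label{eq:codegree}
i=2\hgt(\nu)-2m-a,
\end{equation}
and we call $i$ its \emph{codegree}.

\medskip

\noindent{\bf The proof strategy.} We first show by a weight estimate that monomials with a negative exponent can only contribute in large codegree. This has two consequences in small codegree: $\xi$ acts bijectively, and $A$ may be replaced by $A'$. Lemma~\ref{lem:centralizer} then identifies the $E_2$-terms. Finally, we prove that the differentials vanish by comparing \eqref{eq:LHS} with the same spectral sequence for $Z$.

\subsection{A weight estimate}

For $b\in\bb{Z}$ we set
\[\phi(b)=\lfloor\kappa b\rfloor=2b-\lceil 2b/p\rceil.\]
Since $1<\kappa<2$, the function $\phi$ is non-decreasing, and it satisfies
\begin{equation}\label{eq:phi}
\phi(b+1)>\kappa b,\qquad\phi(b)\geq b\ \text{ for }b\geq 0,\qquad\phi(b+u)\leq\phi(b)+2u\ \text{ for }u\geq 0.
\end{equation}

\begin{lemma}\label{lem:estimate}
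Let $\nu=\sum n_k\alpha_k\in\bb{Z}\Phi$, and consider a monomial $\prod x_{\beta}^{g_{\beta}}\in A'$ of degree $m$ and weight~$\chi$. Suppose that $H^a(B,\chi-\nu)\neq 0$, and define $i$ by \eqref{eq:codegree}.
\begin{enumerate}
\item We have $0\leq a\leq i$. If $i=0$, then the monomial is $\prod x_{\alpha_k}^{n_k}$.
\item If the monomial is not in $A$, then $i\geq\phi(\dep(\nu)+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose integers $b_{\beta}$ as in Lemma~\ref{lem:U-weights}, so that $\nu=\sum(g_{\beta}+b_{\beta})\beta$, and let
\[u=\sum_{\beta}(g_{\beta}+b_{\beta})(\hgt(\beta)-1).\]
Only non-simple roots contribute to $u$, and for these $g_{\beta}\geq 0$, so all terms of the sum are non-negative. Since $m=\sum g_{\beta}$, we have $\hgt(\nu)-m=u+\sum b_{\beta}$, and hence
\begin{equation}\label{eq:key}
i\geq 2u+\sum_{\beta}\phi(b_{\beta}).
\end{equation}
This gives $a\leq\sum b_{\beta}\leq\sum\phi(b_{\beta})\leq i$. If $i=0$, then $u$ and all $b_{\beta}$ are zero, so the monomial involves only simple roots and has weight $\nu$. This proves (1).

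For (2), choose $k$ with $g_{\alpha_k}<0$. The coefficient of $\alpha_k$ in a non-simple root $\beta$ is at most $\hgt(\beta)-1$, so $n_k\leq g_{\alpha_k}+b_{\alpha_k}+u$. It follows that $\dep(\nu)+1\leq b_{\alpha_k}+u$, and by \eqref{eq:phi} and \eqref{eq:key} we get
\[\phi(\dep(\nu)+1)\leq\phi(b_{\alpha_k})+2u\leq i.\qedhere\]
\end{proof}

\subsection{The stable range}

We define
\[\theta(\eta)=2\hgt(\eta)-\kappa\cdot\dep(\eta).\]
In the basis of simple roots, $\theta$ is the maximum of $r$ linear forms with positive coefficients. It is therefore positively homogeneous, and $\eta\leq\eta'$ implies $\theta(\eta)\leq\theta(\eta')$.

\begin{proposition}\label{prop:range}
\begin{enumerate}
\item Let $\gamma=w\cdot 0-p\nu$ with $\nu\in\bb{Z}\Phi$. The natural map
\[H^{D(\gamma)-i}(B,\gamma)\lra\Hh^{D(\gamma)-i}(\gamma)\]
is surjective for $i\leq\phi(\dep(\nu)+1)-1$, and bijective for $i\leq\phi(\dep(\nu)+1)-2$.
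\item Let $M$ be a finite dimensional $B$-module all of whose weights are $\geq-\eta$. The natural map $H^j(B,M)\to\Hh^j(M)$ is bijective for $j\geq\theta(\eta)/p+N+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
View $\xi$ as a morphism $\kk\to(-p\sigma)[2r]$ in the derived category of $B$-modules, and let $\mc{C}$ be its cone. For every $B$-module $M$ there is an exact sequence
\begin{equation}\label{eq:cone}
H^{j-1}(B,\mc{C}\oo M)\to H^j(B,M)\overset{\xi}{\lra}H^{j+2r}(B,M\oo(-p\sigma))\to H^j(B,\mc{C}\oo M),
\end{equation}
and similarly for $B_1$. Take $\gamma$ as in (1). On its $B_1$-cohomology, $\xi$ acts as multiplication by $x$, which is injective by Proposition~\ref{prop:B1}. Identifying $A_{m+r}\oo(-\sigma)$ with $(x^{-1}A)_m$, we obtain
\[H^{\ell(w)+2m}(B_1,\mc{C}\oo\gamma)^{(-1)}=(x^{-1}A/A)_m\oo(-\nu),\]
and the groups of the other parity vanish. The module $(x^{-1}A/A)_m$ is filtered by characters, which are the weights of monomials of degree $m$ not in $A$. So \eqref{eq:LHS} and Lemma~\ref{lem:estimate}(2) imply
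\begin{equation}\label{eq:cone-vanishing}
H^j(B,\mc{C}\oo\gamma)=0\qquad\text{for }j>D(\gamma)-\phi(\dep(\nu)+1).
\end{equation}
By \eqref{eq:cone}, the first transition map in \eqref{eq:def-Hhat} has the properties claimed in (1). Passing from $\gamma$ to $\gamma-p\sigma$ increases $D(\gamma)$ by $2r$ and $\dep(\nu)$ by one, so all the later transition maps have them too.

For (2), let $\gamma$ be a weight of $M$. If $\gamma\notin W_p\cdot 0$, then $\mc{C}\oo\gamma$ has no cohomology by \eqref{eq:necessary}. Otherwise $\gamma=w\cdot 0-p\nu$, where $p\nu=w\cdot 0-\gamma\leq\eta$. Using \eqref{eq:phi} we get
\[D(\gamma)-\phi(\dep(\nu)+1)<\ell(w)+\theta(\nu)\leq N+\theta(\eta)/p.\]
Filtering $M$ by characters and applying \eqref{eq:cone-vanishing}, we find that $H^j(B,\mc{C}\oo M)=0$ for $j\geq N+\theta(\eta)/p$. Thus the first transition map is bijective in the stated range. The same argument applies to the later ones, because $\theta(\eta+p\sigma)/p\leq\theta(\eta)/p+2r$.
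\end{proof}

\subsection{Computing the limit}

\begin{proposition}\label{prop:limit}
If $\gamma\in W_p\cdot 0$, then $\dim\Hh^{D(\gamma)-i}(\gamma)=c_i$ for all $i\in\bb{Z}$. If $\gamma\notin W_p\cdot 0$, then $\Hh^{\bullet}(\gamma)=0$.
\end{proposition}

\begin{proof}
The second assertion follows from \eqref{eq:necessary}. For the first, write $\gamma=w\cdot 0-p\nu$. In the spectral sequence \eqref{eq:LHS} for $w\cdot 0$, the lowest non-zero row is $q=\ell(w)$, and $E_2^{0,\ell(w)}=\kk$. So the generator of $H^{\bullet}(B_1,w\cdot 0)$ lifts to $H^{\ell(w)}(B,w\cdot 0)$. Cup product with this lift is a morphism $(-p\nu)\to\gamma[\ell(w)]$ which commutes with $\xi$. It induces an isomorphism on $B_1$-cohomology by Proposition~\ref{prop:B1}, and hence also on $B$-cohomology. We may therefore assume that $\gamma=-p\nu$.

Fix an integer $L\geq i$. Adding a positive multiple of $\sigma$ to $\nu$ does not change $\Hh^{D(\gamma)-i}(\gamma)$, so we may also assume that $\phi(\dep(\nu)+1)\geq L+2$. By Proposition~\ref{prop:range}(1), we then have to compute $H^{D(\gamma)-i}(B,\gamma)$. Lemma~\ref{lem:estimate}(2) shows that $H^a(B,(A'/A)_m\oo(-\nu))$ vanishes in codegrees $\leq L+1$. Together with Lemma~\ref{lem:centralizer}(2), this implies that
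\begin{equation}\label{eq:E2}
\ev:E_2^{a,2m}=H^a\left(B,A_m\oo(-\nu)\right)\lra H^a(Z,\kk)_{2\hgt(\nu)-2m}
\end{equation}
is an isomorphism in codegrees $\leq L$. By \eqref{eq:ci}, the $E_2$-terms of codegree $i$ have total dimension $c_i$. It remains to prove that $E_2=E_{\infty}$ in codegrees $\leq L$.

Restriction from $B$ to $Z$ maps \eqref{eq:LHS} to the spectral sequence
\[{}'E_2^{a,q}=H^a\left(Z,H^q(Z_1,\kk)^{(-1)}\right)\Longrightarrow H^{a+q}(Z,\kk).\]
Since $Z$ is a vector group, it acts trivially on $H^{\bullet}(Z_1,\kk)$, and the restriction map $H^{\bullet}(Z,\kk)\to H^{\bullet}(Z_1,\kk)$ is onto. The algebra ${}'E_2$ is thus generated by permanent cycles, and all differentials of ${}'E$ vanish.

We claim that $E_2\to{}'E_2$ is injective in codegrees $\leq L$. By the naturality of Hochschild's map, it is given on coefficients by the composition
\[A_m=\Sym^m(\mf{u}^*)\lra\Sym^m(\mf{z}^*)\lra H^{2m}(Z_1,\kk)^{(-1)},\]
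where the second map is injective. Since $e\in\mf{z}$, evaluation at $e$ is a linear form on $\Sym^m(\mf{z}^*)$. Extend it to a linear form on $H^{2m}(Z_1,\kk)^{(-1)}$, which is automatically $Z$-invariant. This shows that \eqref{eq:E2} factors through ${}'E_2^{a,2m}$, and the claim follows.

Suppose now that $E_n=E_2$ in codegrees $\leq L$, for some $n\geq 2$. Then $E_n\to{}'E_n={}'E_2$ is injective in these codegrees, so every differential $d_n$ whose target has codegree $\leq L$ is zero. Differentials lower the codegree by one, so this includes all those whose source has codegree $\leq L$. Hence $E_{n+1}=E_n$ in codegrees $\leq L$, and we are done by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
The condition on $\gamma$ is necessary by \eqref{eq:necessary}, so assume that it holds. Lemma~\ref{lem:estimate}(1) shows that the terms of \eqref{eq:LHS} vanish in negative codegree, and have total dimension at most one in codegree zero. Thus $H^j(B,\gamma)=0$ for $j>D$, and $\dim H^D(B,\gamma)\leq 1$. Since $\phi(\dep(\nu)+1)\geq 1$, Propositions~\ref{prop:range}(1) and~\ref{prop:limit} show that $H^D(B,\gamma)$ surjects onto a space of dimension $c_0=1$. This proves (1), and with it the sufficiency of the condition. For an integer $i$, the inequality in (2) is equivalent to $i\leq\phi(\dep(\nu)+1)-2$, so (2) follows from the same two propositions.
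\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
Consider the spectral sequences \eqref{eq:LHS} for the characters $-np\sigma$, $n\geq 0$. They are compatible with cup products, so they induce a multiplicative filtration on the graded-commutative algebra $R=\Hh^{-\bullet}(\kk)$. The filtration is finite in each degree by Lemma~\ref{lem:estimate}(1). The maps \eqref{eq:E2} are multiplicative, and they commute with the transition maps because $x(e)=1$. The proof of Proposition~\ref{prop:limit} therefore identifies the associated graded algebra of $R$ with $H^{\bullet}(Z,\kk)$, graded by weight minus degree. All weights are even, so this regrading preserves parity. We get a free graded-commutative algebra, with generators in degrees
\begin{equation}\label{eq:generators}
2m_kp^f-1\quad\text{and}\quad 2m_kp^{f+1}-2,\qquad 1\leq k\leq r,\quad f\geq 0.
\end{equation}
Since $p$ is odd, lifts of the generators define a homomorphism from this free algebra to $R$. It is surjective because the filtration is finite in each degree, and so it is bijective by a dimension count.

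On the other hand, for $p\geq h$ the group $K$ is $p$-locally equivalent to $\prod_kS^{2m_k+1}$ \cite{Serre,Kumpel}. The algebra $H_{\bullet}(\Omega^2S^{2m+1};\kk)$ is free graded-commutative on generators of degrees $2mp^f-1$ and $2mp^{f+1}-2$, for $f\geq 0$ \cite[Part~III]{CLM}. Hence $H_{\bullet}(\Omega^2K;\kk)$ is also free on generators of degrees \eqref{eq:generators}.
\end{proof}

\section{Extensions between Weyl modules}\label{sec:weyl}

We now apply Proposition~\ref{prop:range}(2) to $G$-modules. For a finite dimensional $G$-module $M$ and a weight $\lambda$, we write
\[\widehat{E}^j(M,\lambda)=\Hh^j(M^*\oo\lambda).\]
This is a contravariant cohomological functor of $M$. We will see that it vanishes on negligible modules, so that crossing a wall changes it only by a shift of degree. This reduces its calculation to the lowest alcove.

\subsection{Vanishing for negligible modules}

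\begin{lemma}\label{lem:kill}
If $M$ is negligible, then $\widehat{E}^{\bullet}(M,\lambda)=0$ for all $\lambda\in X$.
\end{lemma}

\begin{proof}
Let $M'=M^*\oo\lambda$ and fix $j$. Consider the groups
\[V_n=H^{j+2rn}\left(B,M'\oo(-np\sigma)\right),\qquad n\geq 0,\]
with the decreasing filtrations $\mc{F}^aV_n$ coming from \eqref{eq:LHS}.

We claim that there is an $a_0$, independent of $n$, such that $\mc{F}^aV_n=0$ for $a>a_0$. Every weight of $H^q(B_1,M')$ is a weight of $H^q(B_1,\gamma)$ for some weight $\gamma$ of $M'$. Suppose that $E_2^{a,q}\neq 0$ in the spectral sequence for $M'\oo(-np\sigma)$, where $a+q=j+2rn$. By Proposition~\ref{prop:B1}, there are a weight $\gamma=w\cdot 0-p\nu$ of $M'$ and a monomial in $A_m$ of weight $\chi$, with $q=\ell(w)+2m$, such that $H^a(B,\chi-\nu-n\sigma)\neq 0$. This forces $\nu\in\bb{Z}\Phi$, and Lemma~\ref{lem:estimate}(1) gives
\[a\leq 2\hgt(\nu+n\sigma)-2m-a=D(\gamma)-j.\]
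As $M'$ has only finitely many weights, the claim follows.

By Lemma~\ref{lem:negligible}(2), some power $x^l$ annihilates the $B_1$-cohomology of every twist of $M'$. Multiplication by $\xi^l$ is then zero on the $E_2$-pages, so it maps $\mc{F}^aV_n$ into $\mc{F}^{a+1}V_{n+l}$. By the claim, a sufficiently high power of $\xi$ kills every $V_n$, and the direct limit is zero.
\end{proof}

\subsection{Reduction to the lowest alcove}

\begin{lemma}\label{lem:wall}
Let $\mu$ be a regular dominant weight, and let $M$ be a finite dimensional $G$-module. For all $j$ and $\lambda$ we have
\[\widehat{E}^{j+d(\mu)}\left(\nabla(\mu)\oo M,\lambda\right)\simeq\widehat{E}^{j}\left(\nabla(\ol{\mu})\oo M,\lambda\right).\]
\end{lemma}

\begin{proof}
We use induction on $d(\mu)$, noting that $\mu=\ol{\mu}$ when $d(\mu)=0$. If $d(\mu)>0$, tensor the exact sequence in (T1) with $M$. The middle term is negligible by Lemma~\ref{lem:negligible}(1). By Lemma~\ref{lem:kill}, the connecting maps
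\[\widehat{E}^{j}\left(\nabla(\mu')\oo M,\lambda\right)\lra\widehat{E}^{j+1}\left(\nabla(\mu)\oo M,\lambda\right)\]
are isomorphisms for all $j$. Since $d(\mu')=d(\mu)-1$, the conclusion follows.
\end{proof}

\begin{lemma}\label{lem:lowest}
Let $\zeta\in C$ and $\lambda\in X$. If $\lambda$ is linked to $\zeta$, then $\dim\widehat{E}^{-d(\lambda)-i}(\nabla(\zeta),\lambda)=c_i$ for all $i\in\bb{Z}$. Otherwise $\widehat{E}^{\bullet}(\nabla(\zeta),\lambda)=0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=y\cdot\zeta$ with $y\in W_p$, and filter $\nabla(\zeta)^*\oo\lambda$ by characters. By (T2) and Proposition~\ref{prop:limit}, the only factor on which $\Hh^{\bullet}$ is non-zero is $y\cdot 0$, so $\widehat{E}^{\bullet}(\nabla(\zeta),\lambda)\simeq\Hh^{\bullet}(y\cdot 0)$. The weights $\lambda$ and $y\cdot 0$ lie in the same alcove, so \eqref{eq:d-orbit} gives $D(y\cdot 0)=-d(\lambda)$. The first assertion now follows from Proposition~\ref{prop:limit}.

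If $\lambda$ is not linked to $\zeta$, then neither is $\lambda'=\lambda-np\sigma$. The spectral sequence
\[\Ext^a_G\left(\nabla(\zeta),R^q\operatorname{ind}_B^G\lambda'\right)\Longrightarrow H^{a+q}\left(B,\nabla(\zeta)^*\oo\lambda'\right)\]
is identically zero by the linkage principle \cite[II.6.13, II.6.17]{Jantzen}. So all terms of the direct system vanish.
\end{proof}

\subsection{The proofs of the formulas}

\begin{proof}[Proof of Theorem~\ref{thm:fusion}]
Let $M=\nabla(\mu_1)\oo\cdots\oo\nabla(\mu_s)$. Contravariant duality, Frobenius reciprocity and Kempf's vanishing theorem give
\[\Ext^j_G\left(\Delta(\lambda),\Delta(\mu_1)\oo\cdots\oo\Delta(\mu_s)\right)\simeq\Ext_G^j(M,\nabla(\lambda))\simeq H^j(B,M^*\oo\lambda).\]
All weights of $M^*\oo\lambda$ are $\geq-\eta$. By \eqref{eq:d-bounds} we have $D\geq\frac{2}{p}\hgt(\eta)-sN$, so the hypothesis on $i$ implies $D-i\geq\theta(\eta)/p+N+1$. By Proposition~\ref{prop:range}(2), it is enough to prove that
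\begin{equation}\label{eq:goal}
\dim\widehat{E}^{D-i}(M,\lambda)=F^{\lambda}_{\mu_1,\dots,\mu_s}\cdot c_i.
\end{equation}

If one of $\mu_1,\dots,\mu_s$ is singular, then $M$ is negligible, and both sides vanish by Lemma~\ref{lem:kill}. Otherwise we apply Lemma~\ref{lem:wall} to each tensor factor, and obtain
\[\widehat{E}^{D-i}(M,\lambda)\simeq\widehat{E}^{-d(\lambda)-i}\left(\ol{M},\lambda\right),\qquad\text{where }\ol{M}=\nabla(\ol{\mu}_1)\oo\cdots\oo\nabla(\ol{\mu}_s).\]
The module $\ol{M}$ is a tensor product of tilting modules, so it is tilting \cite[II.E.7]{Jantzen}. Its indecomposable summands $\mathsf{T}(\zeta)$ with $\zeta\notin C$ contribute nothing, by Lemmas~\ref{lem:negligible}(1) and~\ref{lem:kill}. By Lemma~\ref{lem:lowest}, a summand $\mathsf{T}(\zeta)=\nabla(\zeta)$ with $\zeta\in C$ contributes $c_i$ if $\lambda$ is regular and $\zeta=\ol{\lambda}$, and zero otherwise. The number of summands of the first kind is $F^{\lambda}_{\mu_1,\dots,\mu_s}$, which proves \eqref{eq:goal}.
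\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Take $s=1$ in Theorem~\ref{thm:fusion}. Since $\ol{\lambda}=\ol{\mu}$, we have $F^{\lambda}_{\mu}=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sheaf}]
Write $\bb{W}_{\lambda}$ for the Weyl functor of $\lambda$. By \cite[Theorem~1.1 and (1.4)]{RV}, for $m\geq|\pi|$ we have
\[H^{|\pi|-j}\left(\bb{P}^m,\bb{S}_{\pi}\Omega^1\right)^*\simeq\Ext^j\left(\bb{S}_{\pi},{\textstyle\bigwedge^{|\pi|}}\right)\simeq\Ext^j\left(\bb{W}_{\lambda},\bb{W}_{\mu}\right),\]
where $\Ext$ is taken in the category of strict polynomial functors. Both $\lambda$ and $\mu$ have at most $n$ parts, so the last group may be computed over $\GL_n$ \cite[\S4.2]{Donkin}. Since $|\lambda|=|\mu|$, it may also be computed over $\SL_n$. The coefficient of $\alpha_k$ in $\mu-\lambda$ is $\lambda_{k+1}+\dots+\lambda_n$, so $\dep(\mu-\lambda)=\lambda_n$. We conclude by applying Theorem~\ref{thm:ext}, with $2N=n(n-1)$.
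\end{proof}

\end{document}
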